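\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\step}[1]{\smallskip\noindent$\blacktriangleright$ \textit{#1:}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Collisions of point vortices with the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the point-vortex dynamics in a smooth bounded planar domain. We prove that vortices whose intensities have the same sign never reach the boundary in finite time, so that all such solutions are global. This was known in the half-plane and in the disc, and had been left open in other domains. More generally, when no cluster is neutral, a boundary curve can only be reached by a group containing both signs. The proof follows a moment of the vorticity, built on the conformal radius, whose self-interaction degenerates at the boundary. We then show that the sign condition cannot be removed: we construct six vortices in the disc, four of which come arbitrarily close to the boundary within a finite time.
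\end{abstract}
\tableofcontents

\section{Introduction}

A vortex close to a rigid wall slides along it, at a speed inversely proportional to its distance to the wall. The point-vortex model in a domain can therefore break down in two ways: two vortices may meet, or a vortex may reach the boundary. The first event has been studied since the nineteenth century. This paper is about the second one: can point vortices reach the boundary in finite time? The question also matters for the Euler equations, since vorticity confinement theorems such as those of \cite{MP93,DR26} assume that the limiting vortices stay away from the singularities of their dynamics.

\subsection{Collisions in the plane and near a wall}

In the plane, vortices of the same sign never collide, by conservation of the energy and of the moment of inertia \cite{MP94}. With both signs, three vortices can collapse. This goes back to Gr\"obli \cite{Gr77}, and we refer to \cite{GS26} for a recent account and to \cite{GP22} for collapses among more vortices. Collisions are however improbable: the initial data leading to them form a null set. This is proved in \cite{DP82} on the torus, in \cite{MP94,GC22} in the plane under a condition on the intensities, in \cite{D22} in bounded domains and in \cite{DR26} on the rotating sphere.

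Much less is known about individual solutions near a wall. The closest earlier result is due to Donati, Godard-Cadillac and Iftimie.

\begin{theo}[\cite{DGI24}]
Assume that all the intensities are positive. In the half-plane and in a disc, every solution of the point-vortex system is global. In a general smooth bounded domain, if a collision with the boundary occurs, then the trajectory of at least one vortex has no limit.
\end{theo}

Whether positive vortices can collide with the boundary of a general domain was left open there. More recently, Yang excluded boundary collisions for three vortices of arbitrary intensities in the half-plane \cite{Y26a} and in a quadrant \cite{Y26b}, and constructed interior collapses in these domains. To the best of our knowledge, no collision with a smooth boundary has been exhibited so far, whatever the number of vortices and their signs.

\subsection{Point-vortices in a bounded domain}

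We identify $\R^2$ with $\mathbb{C}$, denote by $\D$ the unit disc and set $\nabla^\perp\triangleq(-\partial_2,\partial_1)$.

\begin{hypothesis}\label{hyp:domain}
The set $\Omega$ is open, bounded and connected, and $\partial\Omega$ is a finite union of disjoint Jordan curves of class $C^{3,\alpha}$ for some $\alpha\in(0,1)$.
\end{hypothesis}

We write the Dirichlet Green function of $\Omega$ as
$$G(x,y)=-\frac1{2\pi}\ln|x-y|+g(x,y),$$
and we let $h$ be the vector of the harmonic measures of the inner boundary curves. For non-zero intensities $\Gamma_1,\ldots,\Gamma_N$, the Kirchhoff--Routh energy is \cite{Lin41}
$$\mathcal H\triangleq\sum_{i<j}\Gamma_i\Gamma_jG(x_i,x_j)+\frac12\sum_{i}\Gamma_i^2g(x_i,x_i)+\Pi\Big(\sum_i\Gamma_ih(x_i)\Big).$$
Here $\Pi$ is a quadratic polynomial determined by $\Omega$ and by the circulations around the holes. It is absent if $\Omega$ is simply connected. The point-vortex system in an exterior velocity field $F$ reads
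\begin{equation}\label{PVS}
\dot x_i=-\frac1{\Gamma_i}\nabla^\perp_{x_i}\mathcal H+F(t,x_i)=-\nabla^\perp\psi_i(t,x_i)+F(t,x_i),
\end{equation}
where
\begin{equation}\label{def:psi}
\psi_i(t,x)\triangleq\sum_{j\ne i}\Gamma_jG\big(x,x_j(t)\big)+\Gamma_ig\big(x,x_i(t)\big)+c(t)\cdot h(x),
\end{equation}
and $c(t)\triangleq\nabla\Pi\big(\sum_j\Gamma_jh(x_j(t))\big)$ is bounded. The classical system corresponds to $F=0$. We allow the following fields, which include the velocity generated by a bounded background vorticity.

\begin{hypothesis}\label{hyp:F}
The field $F$ is continuous and bounded on $[0,T)\times\overline\Omega$, is tangent to $\partial\Omega$, and satisfies
$$|F(t,x)-F(t,y)|\le C_F|x-y|\big(1+\big|\ln|x-y|\big|\big).$$
\end{hypothesis}

A solution on $[0,T)$, with $T<\infty$, has a \emph{collision with the boundary} at time $T$ if
$$\liminf_{t\to T}\dist\big(x_i(t),\partial\Omega\big)=0\quad\text{for some }i.$$

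\subsection{Main results}

Our first result answers the question left open in \cite{DGI24}.

\begin{theo}\label{theo:global}\textbf{(Global existence for vortices of one sign)}\\
Assume Hypotheses~\ref{hyp:domain} and~\ref{hyp:F} with $T<\infty$, and assume that all the intensities have the same sign. Then every solution of \eqref{PVS} on $[0,T)$ satisfies
$$\inf_{t<T}\min_i\dist\big(x_i(t),\partial\Omega\big)>0\qquad\text{and}\qquad\inf_{t<T}\min_{i\ne j}|x_i(t)-x_j(t)|>0.$$
In particular, for $F=0$, any $N$ distinct points of $\Omega$ give rise to a global solution.
\end{theo}

We deduce it from a statement on signed intensities, under the usual condition of non-neutral clusters.

\begin{hypothesis}\label{hyp:neutral}
For every non-empty $\mathcal P\subset\{1,\ldots,N\}$, one has $\sum_{i\in\mathcal P}\Gamma_i\ne0$.
\end{hypothesis}

\begin{theo}\label{theo:signs}\textbf{(Both signs are needed to reach a boundary curve)}\\
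Assume Hypotheses~\ref{hyp:domain}, \ref{hyp:F} and~\ref{hyp:neutral} with $T<\infty$, and consider a solution of \eqref{PVS} on $[0,T)$. As $t\to T$, each vortex either converges to a point of $\Omega$, or its distance to one of the boundary curves tends to zero. If some vortices tend to a given boundary curve, then their intensities are not all of the same sign.
\end{theo}

Finally, Theorem~\ref{theo:global} is false without the sign condition.

\begin{theo}\label{theo:example}\textbf{(Existence of a collision with the boundary)}\\
Let $\Omega=\D$, $F=0$, $N=6$ and $(\Gamma_1,\ldots,\Gamma_6)=(\sqrt2,\sqrt2,1,1,-1,-1)$. There exist six distinct points on a diameter of $\D$ such that the corresponding solution of \eqref{PVS} has a finite maximal time of existence $T$, and
$$\lim_{t\to T}x_1(t)=\lim_{t\to T}x_2(t)=0,\qquad\liminf_{t\to T}\dist\big(x_i(t),\partial\D\big)=0\quad\text{for }3\le i\le6.$$
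\end{theo}

In this example the last four vortices travel infinitely many times between the center and the wall, so the $\liminf$ is not a limit. The intensities do not satisfy Hypothesis~\ref{hyp:neutral}. We do not decide whether a boundary collision can occur under that hypothesis, nor with fewer than six vortices.

\subsection{Comments on the role of the boundary and main new ideas}

The energy alone does not prove Theorem~\ref{theo:global}. It tends to $-\infty$ when a vortex approaches the wall and to $+\infty$ when two vortices of the same sign approach each other, and the two effects may compensate. The half-plane and the disc have a second conserved quantity, which a general domain lacks. Its obvious substitute $\sum_i\Gamma_i\dist(x_i,\partial\Omega)$ has a derivative of the size of the curvature, so nothing prevents it from vanishing in finite time.

Our argument resembles the mechanism by which Donati and Roulley \cite{DR26} obtain long confinement times on the sphere. There, the Green function only depends on the distance, and the self-interaction drops out of the second moment of vorticity after symmetrization. The growth rate of this moment is then governed by the symmetric part of a velocity gradient. They select configurations for which this symmetric part vanishes at the vortices, so that the rate becomes small where the vorticity is concentrated.

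We obtain a similar degeneracy along the whole boundary by selecting the moment instead of the configuration. The Green function of a simply connected domain only depends on the hyperbolic distance. We consider
$$J\triangleq\sum_i\Gamma_i\,r(x_i),$$
where $r$ is the conformal radius, for which we refer to \cite{BF96}. In the half-plane and in the disc, $J$ is the second conserved quantity. In general, the symmetric part of the gradient of $\nabla^\perp r$ has the size of $r$ times the Schwarzian derivative of the Riemann map, a classical identity. It therefore vanishes on the boundary. Symmetrizing as in \cite{Sch95}, we get $|\dot J|\le C|J|$ for vortices of one sign when $F=0$. The argument is local near each boundary curve, so holes cause no difficulty.

In Theorem~\ref{theo:example}, the first two vortices form a tight pair spinning at the center. The other four form two fast dipoles. Each dipole flies past the pair, hits the wall and splits. The halves run along the wall, recombine into new dipoles and return to the center. If the phase of the pair is suitable at a flyby, the pair and the dipoles shrink by a fixed factor, so the next cycle is shorter and closer to the wall. Fast messengers drawing on a tight binary are borrowed from celestial mechanics \cite{MM75,Ger91,Xia92}, and the gain per flyby is a Melnikov integral \cite{Mel63}.

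\medskip
The moment $J$ is studied in Section~\ref{sec:moment}, and Theorems~\ref{theo:global} and~\ref{theo:signs} are proved in Section~\ref{sec:global}. The remaining sections do not use these two. Section~\ref{sec:example} derives Theorem~\ref{theo:example} from estimates on one cycle, which are established in Section~\ref{sec:return}. Two elementary computations are recorded in the appendix.

\section{Estimates on the boundary moment}\label{sec:moment}

Throughout this section we fix one boundary curve $\mathcal C$ of $\Omega$. Constants denoted by $C$ do not depend on time.

\subsection{The conformal radius}

Let $U$ be the component of the complement of $\mathcal C$ in the Riemann sphere that contains $\Omega$. Let $f:\D\to U$ be a conformal map, with $f(0)=\infty$ if $\infty\in U$. The function $1/f'$ is holomorphic in $\D$. It has no zero, except for a double zero at the origin when $\infty\in U$. Hence
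$$\frac1{f'}=q^2,\qquad q\text{ holomorphic in }\D.$$
We use the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Pom92}, after an inversion if $\infty\in U$: since $\mathcal C$ is of class $C^{3,\alpha}$, the map $f$ is of class $C^3$ up to the unit circle and $f'$ does not vanish there. Setting $b(w)\triangleq1-|w|^2$ and applying Cauchy's estimate to $q''$, we get
\begin{equation}\label{bound:q}
|q|+|q'|+|q''|+b\,|q'''|\le C\quad\text{in }\D.
\end{equation}
The conformal radius of $U$ is defined by $r(f(w))\triangleq b(w)/|q(w)|^2$. The Green function $G_U$ of $U$ and its regular part $g_U$ satisfy
\begin{equation}\label{green}
G_U\big(f(w),f(v)\big)=\frac{\mathcal G(w,v)}{2\pi},\qquad\mathcal G(w,v)\triangleq\ln\frac{|1-w\bar v|}{|w-v|},\qquad g_U(x,x)=\frac{\ln r(x)}{2\pi}\cdot
\end{equation}
We introduce the collars $\mathcal N_s\triangleq f(\{1-s<|w|<1\})$. We fix $s\in(0,\frac12)$ so small that $\mathcal N_s\subset\Omega$ and that $\overline{\mathcal N_s}$ meets no other boundary curve. On $\mathcal N_s$, the function $r$ has a Lipschitz gradient, and $r$, $b\circ f^{-1}$ and $\dist(\cdot,\mathcal C)$ are comparable.

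For any smooth function $\Psi$, the chain rule gives
\begin{equation}\label{pullback}
(\nabla^\perp r\cdot\nabla\Psi)\circ f=V\cdot\nabla(\Psi\circ f),\qquad V\triangleq|q|^4\nabla^\perp(r\circ f).
\end{equation}
We write $\partial,\bar\partial$ for the Wirtinger derivatives, so that $\nabla^\perp=2\mathrm i\bar\partial$ on real functions. Then
\begin{equation}\label{def:V}
V(w)=-2\mathrm i\,q(w)\Big(w\,\overline{q(w)}+b(w)\,\overline{q'(w)}\Big),
\end{equation}
and this formula defines $V$ on all of $\D$.

\begin{lem}\label{lem:V}
The field $V$ and its derivatives of order one and two are bounded in $\D$, and $V$ is tangent to the unit circle. Moreover,
\begin{equation}\label{id:V}
\bar\partial V=-2\mathrm i\,b\,q\,\overline{q''}\qquad\text{and}\qquad V\cdot\nabla\ln b=\Re\partial V.
\end{equation}
\end{lem}

\begin{proof}
In the second derivatives of \eqref{def:V}, the function $q'''$ only appears multiplied by $b$, so the bounds follow from \eqref{bound:q}. On the unit circle $V=-2\mathrm i|q|^2w$, which is tangent. Since $\bar\partial b=-w$, we have
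$$\bar\partial V=-2\mathrm iq\big(w\overline{q'}-w\overline{q'}+b\overline{q''}\big),$$
which is the first identity. Next,
$$\partial V=-2\mathrm i\big(wq'\bar q+b|q'|^2+|q|^2-\bar wq\overline{q'}\big),\qquad\text{so that}\qquad\Re\partial V=-4\Im\big(\bar wq\overline{q'}\big).$$
On the other hand, $V\cdot\nabla\ln b=-2\Re(\bar wV)/b=-4\Im(\bar wq\overline{q'})$.
\end{proof}

The next lemma is the key estimate. The singularity of the kernel disappears, and what remains vanishes at the boundary.

\begin{lem}\label{lem:kernel}
Let $\mathcal D\triangleq V(w)\cdot\nabla_w+V(v)\cdot\nabla_v$. For all $w\ne v$ in $\D$,
$$|\mathcal D\mathcal G(w,v)|\le C\big(b(w)+b(v)\big).$$
\end{lem}

\begin{proof}
By \eqref{id:disc}, we have $\mathcal G=\frac12\ln(1+1/\Lambda)$ with $\Lambda\triangleq|w-v|^2/\big(b(w)b(v)\big)$. Hence
$$\mathcal D\mathcal G=-\frac12\,\frac{b(w)b(v)}{b(w)b(v)+|w-v|^2}\,\mathcal D\ln\Lambda.$$
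The second identity in \eqref{id:V} gives
$$\mathcal D\ln\Lambda=2\Re\frac{V(w)-V(v)}{w-v}-\Re\partial V(w)-\Re\partial V(v).$$
By Lemma~\ref{lem:V} and Taylor's formula,
$$V(w)-V(v)=\partial V(w)(w-v)+\bar\partial V(w)\overline{(w-v)}+O(|w-v|^2),\qquad\partial V(v)=\partial V(w)+O(|w-v|).$$
The terms in $\partial V(w)$ cancel, and $|\bar\partial V(w)|\le Cb(w)$ by \eqref{id:V}. Thus $|\mathcal D\ln\Lambda|\le C\big(b(w)+|w-v|\big)$. We conclude with
$$\frac{b(w)b(v)|w-v|}{b(w)b(v)+|w-v|^2}\le\frac12\sqrt{b(w)b(v)}.\qedhere$$
\end{proof}

\subsection{Evolution of the moment}

\begin{prop}\label{prop:moment}
Assume Hypotheses~\ref{hyp:domain} and~\ref{hyp:F}. Consider a solution of \eqref{PVS} and a set of indices $\mathcal P$ such that, on an interval $[t_0,T)$, one has $x_i\in\mathcal N_{s/4}$ for $i\in\mathcal P$ and $x_j\notin\mathcal N_s$ for $j\notin\mathcal P$. Then $J\triangleq\sum_{i\in\mathcal P}\Gamma_ir(x_i)$ satisfies, on this interval,
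$$|\dot J|\le C\sum_{i\in\mathcal P}r(x_i)\big(1+|\ln r(x_i)|\big).$$
\end{prop}

\begin{proof}
For $i\in\mathcal P$, we rewrite \eqref{def:psi} as
$$\psi_i=\sum_{j\in\mathcal P\setminus\{i\}}\Gamma_jG_U(\cdot,x_j)+\Gamma_ig_U(\cdot,x_i)+\Psi,$$
where the function
$$\Psi\triangleq\sum_{j\in\mathcal P}\Gamma_j(G-G_U)(\cdot,x_j)+\sum_{j\notin\mathcal P}\Gamma_jG(\cdot,x_j)+c\cdot h$$
does not depend on $i$. By \eqref{PVS},
$$\dot J=\sum_{i\in\mathcal P}\Gamma_i\big(\nabla^\perp r\cdot\nabla\psi_i+\nabla r\cdot F\big)(x_i).$$
We set $w_i\triangleq f^{-1}(x_i)$ and estimate the four contributions.

\step{Mutual interactions} By \eqref{green}, \eqref{pullback} and the symmetry of $\mathcal G$, the terms containing $G_U(\cdot,x_j)$ add up to
$$\frac1{2\pi}\sum_{i,j\in\mathcal P,\ i<j}\Gamma_i\Gamma_j\,\mathcal D\mathcal G(w_i,w_j).$$
By Lemma~\ref{lem:kernel}, this is bounded by $C\sum_{i\in\mathcal P}r(x_i)$.

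\step{Self-interactions} Since $g_U$ is symmetric, \eqref{green} shows that the gradient of $g_U(\cdot,x_i)$ at $x_i$ is $\nabla r(x_i)/(4\pi r(x_i))$. It is orthogonal to $\nabla^\perp r(x_i)$, so these terms vanish.

\step{The function $\Psi$} It is harmonic in $\mathcal N_{s/2}$ and constant on $\mathcal C$. It is also bounded in $\mathcal N_{s/2}$, uniformly in time. Indeed, for $j\notin\mathcal P$ we have $0\le G(\cdot,x_j)\le G_U(\cdot,x_j)\le C$ there. For $j\in\mathcal P$, the function $(G_U-G)(\cdot,x_j)$ is harmonic in $\Omega$, vanishes on $\mathcal C$, and equals $G_U(\cdot,x_j)\le C$ on the other boundary curves.

By Schwarz reflection across the unit circle, the first two derivatives of $\Psi\circ f$ are uniformly bounded for $1-s/4\le|w|\le1$. Therefore $V\cdot\nabla(\Psi\circ f)$ is uniformly Lipschitz in this annulus. It vanishes on the unit circle, where $V$ is tangent and $\Psi\circ f$ is constant. By \eqref{pullback}, $|\nabla^\perp r\cdot\nabla\Psi|(x_i)\le Cr(x_i)$.

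\step{The exterior field} On $\mathcal C$, the vector $\nabla r$ is normal and $F$ is tangent, so $\nabla r\cdot F=0$. Comparing $x_i$ with a nearest point of $\mathcal C$ and using Hypothesis~\ref{hyp:F}, we get
$$|\nabla r\cdot F|(x_i)\le Cr(x_i)\big(1+|\ln r(x_i)|\big).$$
Adding the four contributions proves the proposition.
\end{proof}

\section{Absence of collisions: proof of Theorems~\ref{theo:global} and~\ref{theo:signs}}\label{sec:global}

To apply Proposition~\ref{prop:moment}, we must know that the vortices approaching $\mathcal C$ separate from the others. The argument below is that of \cite{GC22,DG23}, and we include it for completeness.

\begin{lem}\label{lem:dichotomy}
Under the assumptions of Theorem~\ref{theo:signs}, each vortex either converges to a point of $\Omega$, or its distance to one of the boundary curves tends to zero.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\Omega)$. By \eqref{PVS},
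\begin{align*}
\frac{\dd}{\dd t}\sum_i\Gamma_i\chi(x_i)={}&-\sum_{i<j}\frac{\Gamma_i\Gamma_j}{2\pi}\big(\nabla^\perp\chi(x_i)-\nabla^\perp\chi(x_j)\big)\cdot\frac{x_i-x_j}{|x_i-x_j|^2}+\sum_{i,j}\Gamma_i\Gamma_j\nabla^\perp\chi(x_i)\cdot\nabla_xg(x_i,x_j)\\
&+\sum_i\Gamma_i\big(\nabla^\perp\chi\cdot\nabla(c\cdot h)+\nabla\chi\cdot F\big)(x_i).
\end{align*}
The maximum principle in $y$ gives $|\nabla_xg(x,y)|\le C/\dist(x,\partial\Omega)$, so the right-hand side is bounded. Hence $\sum_i\Gamma_i\delta_{x_i(t)}$ converges, as $t\to T$, to a distribution $\omega_T$ on $\Omega$.

Take any sequence $t_n\to T$ along which each $x_i(t_n)$ converges to some $y_i\in\overline\Omega$. Then $\omega_T=\sum_{y_i\in\Omega}\Gamma_i\delta_{y_i}$. By Hypothesis~\ref{hyp:neutral}, the support $S$ of $\omega_T$ is exactly the set of those $y_i$ that lie in $\Omega$. Thus $S$ is finite, and the set of limit points of each trajectory is contained in $S\cup\partial\Omega$. This limit set is connected, so it is either a point of $S$ or a subset of one boundary curve.
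\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:signs}]
The first statement is Lemma~\ref{lem:dichotomy}. Let $\mathcal P\neq\emptyset$ be the set of indices of the vortices tending to a curve $\mathcal C$. By the lemma, the other vortices stay at a positive distance from $\mathcal C$. Proposition~\ref{prop:moment} therefore applies, with $s$ small enough and $t_0$ close enough to $T$, and $J(t)\to0$ as $t\to T$.

Assume that the intensities $(\Gamma_i)_{i\in\mathcal P}$ have the same sign. Then $J\ne0$ and $r(x_i)\le C|J|$ for $i\in\mathcal P$. The function $y\mapsto y(1+|\ln y|)$ is increasing, so that
$$|\dot J|\le C|J|\big(1+\big|\ln|J|\big|\big).$$
Thus $\ln\big(1+\big|\ln|J|\big|\big)$ is Lipschitz on $[t_0,T)$, which contradicts $J\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:global}]
Hypothesis~\ref{hyp:neutral} holds since the intensities have the same sign. By Theorem~\ref{theo:signs}, no vortex tends to the boundary, so all the trajectories stay in a compact subset of $\Omega$. On this set, \eqref{PVS} is the point-vortex system of the whole plane in the exterior field
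$$\widetilde F\triangleq F-\nabla^\perp\Big(\sum_j\Gamma_jg(\cdot,x_j)+c\cdot h\Big),$$
which is uniformly log-Lipschitz. Let $L\triangleq e\,\mathrm{diam}(\Omega)$ and $E\triangleq\sum_{i<j}\Gamma_i\Gamma_j\ln\big(L/|x_i-x_j|\big)$. The planar dynamics conserves $E$, so that
$$|\dot E|=\Big|\sum_{i<j}\Gamma_i\Gamma_j\big(\widetilde F(x_i)-\widetilde F(x_j)\big)\cdot\frac{x_i-x_j}{|x_i-x_j|^2}\Big|\le CE.$$
Hence $E$ is bounded on $[0,T)$. All its terms are positive, so the mutual distances are bounded from below. For $F=0$, the Cauchy--Lipschitz theorem then extends the solution beyond any finite time.
\end{proof}

\section{A collision with the boundary: proof of Theorem~\ref{theo:example}}\label{sec:example}

\subsection{Symmetric configurations}

From now on $\Omega=\D$ and $F=0$. After dividing time by $2\pi$, the system \eqref{PVS} becomes
\begin{equation}\label{PVS:disc}
\overline{\dot x_j}=-\mathrm i\bigg(\sum_{l\ne j}\frac{\Gamma_l}{x_j-x_l}+\sum_l\frac{\Gamma_l\bar x_l}{1-x_j\bar x_l}\bigg).
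\end{equation}
We set $\gamma\triangleq\sqrt2$ and consider configurations
$$(\xi,-\xi,z,-z,\zeta,-\zeta)\quad\text{with intensities}\quad(\gamma,\gamma,1,1,-1,-1).$$
This symmetry is preserved by the dynamics. We set $W\triangleq\xi^2$, $Z\triangleq z^2$, $Y\triangleq\zeta^2$ and $(\Gamma_W,\Gamma_Z,\Gamma_Y)\triangleq(\gamma,1,-1)$. Grouping opposite vortices in \eqref{PVS:disc}, we find for $X\in\{W,Z,Y\}$
\begin{equation}\label{reduced}
\frac{\dd|X|}{\dd t}=4\Im K_X,\qquad|X|\frac{\dd\arg X}{\dd t}=4\Re K_X,
\end{equation}
where
$$K_X\triangleq\Gamma_X\Big(\frac14+\frac{|X|^2}{1-|X|^2}\Big)+\sum_{X'\ne X}\Gamma_{X'}k(X,X'),\qquad k(X,X')\triangleq\frac{X}{X-X'}+\frac{X\overline{X'}}{1-X\overline{X'}}\cdot$$
We shall use the notation
$$A\triangleq|W|,\qquad\rho\triangleq|Z|,\qquad P\triangleq|Z||Y|,\qquad\Delta\triangleq|Z-Y|,\qquad M\triangleq(1-|Z|^2)(1-|Y|^2),$$
and we define $\ell>0$ by
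\begin{equation}\label{def:ell}
\frac1{\ell^2}\triangleq\sqrt P\Big(\frac1{\Delta^2}+\frac1M\Big).
\end{equation}
The length $\ell$ measures the size of the dipoles when they are away from the wall, and the distance to the wall when they are split. The moment of inertia and the energy are conserved. With $\mathcal G$ as in \eqref{green}, and using \eqref{id:disc} and $\gamma^2=2$, they reduce up to constants to
$$\mathcal I\triangleq\gamma|W|+|Z|-|Y|,\qquad\mathcal E\triangleq\ln\frac{\ell}{\sqrt A}+\ln(1-A^2)+\gamma\big(\mathcal G(W,Z)-\mathcal G(W,Y)\big).$$

We first fix a small number $\mu>0$, and then a number $A_0>0$ which is small in terms of $\mu$. Both are decreased finitely many times. The constants in $O(\cdot)$ are absolute, and those in $O_\mu(\cdot)$ may depend on $\mu$.

\begin{defin}
A symmetric configuration is \emph{admissible} if
$$\mathcal I=0,\qquad\mathcal E=\ln\mu,\qquad A<\mu^2\rho,\qquad0<A<A_0.$$
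It is \emph{central} if in addition $\rho\le\mu^{12}$. It is \emph{aligned} if it is central and $Z/Y$ is a positive real number.
\end{defin}

\begin{lem}\label{lem:admissible}
\begin{enumerate}
\item[(i)] Admissible configurations satisfy
\begin{equation}\label{ell}
\ell=\mu\sqrt A\,\big(1+O(A/\rho)\big),\qquad\min(\Delta^2,M)\ge\ell^2\sqrt P.
\end{equation}
\item[(ii)] A solution issued from an admissible configuration exists and remains admissible as long as $A$ stays in a compact subset of $(0,A_0)$.
\item[(iii)] For $u\in(0,A_0)$, there is an aligned configuration, depending continuously on $u$, such that $A=u$ and $\xi,z,\zeta$ are positive real numbers.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $\mathcal I=0$ and $A\le\mu^2\rho$. Then $|Y|=\rho+\gamma A$, and both $\mathcal G(W,Z)$ and $\mathcal G(W,Y)$ equal $-\ln\rho+O(A/\rho)$. This gives the first part of \eqref{ell}, and the second one follows from \eqref{def:ell}.

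For (ii), we check that the equality $A=\mu^2\rho$ is never reached. This is clear if $\rho\ge\frac12$, since $A_0$ is small. If $\rho\le\frac12$, then $M\ge\frac14$, $\Delta\ge\gamma A$ and $\sqrt P=\rho(1+O(\mu^2))$. Inserting this into \eqref{def:ell} and \eqref{ell} gives
$$A\le\Big(\frac12+O(\mu^2)\Big)\mu^2\rho<\mu^2\rho.$$
By \eqref{ell}, the distances between the vortices and their distances to the wall are then bounded from below in terms of $A$ and $\mu$.

For (iii), take $W=u$, $Z=\rho$ and $Y=\rho+\gamma u$, with $\frac32u\le\mu^2\rho\le3u$. Then $\Delta=\gamma u$, and
$$\mathcal E=\frac12\ln\frac{2u}\rho+O(\mu^2),\qquad\rho\,\partial_\rho\mathcal E=-\frac12+O(\mu^2).$$
The equation $\mathcal E=\ln\mu$ thus has a unique solution $\rho$ in this range, and it is continuous in $u$.
\end{proof}

\subsection{The return estimates and conclusion of the proof}

Along a solution, let $\theta(t)$ be a continuous determination of $\arg(W/Z)$. A \emph{passage} is a maximal time interval $[t^-,t^+]$ on which the solution is central, and we write $A^\pm\triangleq A(t^\pm)$. The next proposition describes one cycle. It is proved in Section~\ref{sec:return}.

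\begin{prop}\label{prop:return}
Consider a solution which is aligned at time $t_*$, with $A(t_*)<A_0/4$, and let $[t^-,t^+]$ be the passage containing $t_*$. Then the solution has a next alignment time $t_*'$, which depends continuously on the configuration at time $t_*$. Moreover, the following holds, with $c_0\triangleq\gamma(1+\frac\pi4)$.
\begin{enumerate}
\item[(a)] One has $A=A^+(1+O(\mu^4))$ on $[t^-,t_*']$, and
$$\ln\frac{A^+}{A^-}=-\frac\pi e\,\mu^4\sin\theta(t_*)+O(\mu^6).$$
\item[(b)] At the beginning of the next passage, $A=A^+(1+O(\mu^6))$.
\item[(c)] One has $t_*'-t_*=O(\mu\sqrt{A^+})$, and
$$\theta(t_*')-\theta(t_*)=\frac{c_0\,\mu}{\sqrt{A^+}}\big(1+O(\mu^6)\big).$$
\item[(d)] At some time in $(t_*,t_*')$, both $1-|z|$ and $1-|\zeta|$ are at most $2\mu\sqrt{A^+}$.
\end{enumerate}
\end{prop}

By (a), the phase at one flyby sets the size of the pair. By (c), this size sets the next phase, in a very sensitive way. This allows us to prescribe all the phases.

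\begin{proof}[Proof of Theorem~\ref{theo:example}]
Let $0<a\le A_0/100$ be small in terms of $\mu$. For $u\in I_0\triangleq[a,2a]$, consider the solution issued from the configuration of Lemma~\ref{lem:admissible}(iii), with $\theta(0)=0$. Let $0=t_0<t_1<\cdots$ be its successive alignment times, as long as Proposition~\ref{prop:return} applies. We denote by $A_n^\pm$ the values of $A$ at the ends of the passage containing $t_n$, and we set
$$\theta_n\triangleq\theta(t_n),\qquad\Theta_n\triangleq\theta_{n+1}-\theta_n.$$
We construct compact intervals $I_0\supset I_1\supset\cdots$ such that, for $n\ge1$:
\begin{enumerate}
\item[(H1)] $\theta_n$ is defined and continuous on $I_n$, and maps it onto $[\frac\pi6,\frac\pi2]+2\pi p_n$ for some $p_n\in\mathbb Z$, sending endpoints to endpoints;
\item[(H2)] the oscillation of $\ln A_n^-$ on $I_n$ is at most $C_1\mu^6$, where $C_1$ is an absolute constant;
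\item[(H3)] $A_n^-\le4a\,e^{-(n-1)\mu^4/2}$ on $I_n$.
\end{enumerate}
Assume that $I_n$ has been constructed. Proposition~\ref{prop:return} applies at time $t_n$ for every $u\in I_n$, so $\theta_{n+1}$ is defined and continuous on $I_n$. By (c),
\begin{equation}\label{Theta}
\ln\Theta_n=\ln(c_0\mu)-\frac12\ln A_n^++O(\mu^6),\qquad\text{and}\qquad\Theta_n\ge\mu^{-7}
\end{equation}
if $a$ is small enough.

\step{Choice of $I_{n+1}$} If $n\ge1$, then by (a), (H1) and (H2), the values of $\ln A_n^+$ at the two endpoints of $I_n$ differ by $\frac\pi{2e}\mu^4+O(\mu^6)$. If $n=0$, they differ by $\ln2+O(\mu^4)$. In both cases, \eqref{Theta} shows that the corresponding values of $\Theta_n$ differ by at least $\mu^{-3}/4$. Those of $\theta_n$ differ by at most $\pi/3$. Hence $\theta_{n+1}(I_n)$ contains an interval of length $4\pi$, and we can choose $I_{n+1}\subset I_n$ satisfying (H1).

\step{Proof of (H2)} On $I_{n+1}$, the oscillation of $\Theta_n$ is at most $2\pi/3$. By \eqref{Theta}, that of $\ln A_n^+$ is $O(\mu^6)$, and by (b) so is that of $\ln A_{n+1}^-$. The constant obtained in this way does not involve $C_1$, and we take it as the definition of $C_1$.

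\step{Proof of (H3)} We have $A_1^-=u(1+O(\mu^4))\le4a$. For $n\ge1$, we have $\sin\theta_n\ge\frac12$ and $\frac\pi{2e}>\frac12$. Therefore (a) and (b) give $A_{n+1}^-\le e^{-\mu^4/2}A_n^-$.

\smallskip
Now take $u\in\bigcap_nI_n$. By (H3), (a) and (c), the differences $t_{n+1}-t_n$ decay geometrically, so $t_n$ converges to some $T<\infty$. By (a) and (H3), $|\xi|^2=A\to0$ as $t\to T$. By (d), each of the four vortices $\pm z,\pm\zeta$ comes arbitrarily close to $\partial\D$. This proves Theorem~\ref{theo:example}.
\end{proof}

\section{Proof of the return estimates}\label{sec:return}

\subsection{The passage near the center}

Since $\zeta$ and $-\zeta$ carry the same intensity, we may exchange them. In a central configuration we choose the sign so that $|z-\zeta|\le|z+\zeta|$, and we set
$$m\triangleq\frac{z+\zeta}2,\qquad\delta\triangleq z-\zeta,\qquad\sigma\triangleq\Im(z\bar\zeta).$$
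Since $\mathcal I=0$, we have the identity
\begin{equation}\label{id:sigma}
\delta\bar m=-\frac{\gamma A}2+\mathrm i\sigma,
\end{equation}
and a central configuration is aligned if and only if $\sigma=0$.

\begin{lem}\label{lem:inner}
Assume that a solution is central at some time, with $A<A_0/2$. The passage $[t^-,t^+]$ containing this time is bounded, and $\dot\sigma>0$ on it. It contains exactly one alignment time $t_*$, and $t^-<t_*<t^+$. With $A_*\triangleq A(t_*)$, one has $A=A_*(1+O(\mu^4))$ on the passage. Its length is $O(\mu^7\sqrt{A_*})$, and $\theta$ varies on it by $O(\mu^7/\sqrt{A_*})$. Finally,
\begin{equation}\label{melnikov}
\ln\frac{A^+}{A^-}=-\frac\pi e\,\mu^4\sin\theta(t_*)+O(\mu^6).
\end{equation}
\end{lem}

\begin{proof}
\step{Size of the dipole} In a central configuration $M\ge\frac14$, so \eqref{def:ell} gives $\Delta^2=\ell^2|z||\zeta|(1+O(\ell^2))$. We also have $\Delta=2|m||\delta|$ and $4|m|^2\ge|z|^2+|\zeta|^2\ge2A/\mu^2$. With \eqref{ell}, we first obtain $|\delta|=O(\mu\sqrt A)$, and then
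\begin{equation}\label{sizes}
\frac{|\delta|}{|m|}=O(\mu^2),\qquad\frac{|\xi|}{|m|}=O(\mu),\qquad|m|=O(\mu^6),\qquad|\delta|=\frac{\mu\sqrt A}2\big(1+O(\mu^2)\big).
\end{equation}
In particular, our choice of the sign of $\zeta$ persists during the passage. By \eqref{id:sigma},
\begin{equation}\label{decay}
|m|^2=\frac{A^2/2+\sigma^2}{|\delta|^2},\qquad\frac1{|m|^2}=O\Big(\frac{\mu^2A}{A^2+\sigma^2}\Big),\qquad\frac{|\delta|}{|m|^3}=O\Big(\frac{\mu^4A^2}{(A^2+\sigma^2)^{3/2}}\Big).
\end{equation}

\step{Equations of motion} By \eqref{PVS:disc},
$$\overline{\dot z}=\frac{\mathrm i}\delta+B(z),\qquad\overline{\dot\zeta}=\frac{\mathrm i}\delta+B(\zeta),$$
where $B$ collects the contributions of $\pm\xi,-z,-\zeta$ and of the six images. By \eqref{sizes}, $B$ is holomorphic and of size $O(1/|m|)$ in the disc of center $m$ and radius $|m|/2$. Cauchy's estimate, \eqref{id:sigma} and the relation $\dot\rho=2\Re(z\overline{\dot z})$ give
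\begin{equation}\label{eq:dipole}
\frac{\dot\delta}\delta=O\Big(\frac1{|m|^2}\Big),\qquad\dot\sigma=1+O(\mu^2),\qquad\dot\rho=\frac{2\sigma}{|\delta|^2}+O(1).
\end{equation}
Next, $Z-Y=2m\delta$, so that
$$k(W,Z)-k(W,Y)=\frac{W(Z-Y)}{(Z-W)(Y-W)}+O(A\Delta)=\frac{2W\delta}{m^3}\big(1+O(\mu^2)\big).$$
Writing $W=Ae^{\mathrm i\varphi}$, we deduce from \eqref{reduced} and \eqref{decay} that
\begin{equation}\label{eq:pair}
\frac{\dot A}A=8\Im\Big(e^{\mathrm i\varphi}\frac\delta{m^3}\Big)+O\Big(\mu^2\frac{|\delta|}{|m|^3}\Big),\qquad\dot\varphi=\frac\gamma A\big(1+O(\mu^4)\big).
\end{equation}

\step{Description of the passage} By \eqref{eq:dipole}, we can use $\sigma$ as the time variable. As long as $A$ stays within a factor $\frac32$ of its initial value, \eqref{decay} gives
$$\int\frac{|\delta|}{|m|^3}\,\dd t=O(\mu^4),\qquad\int\frac{\dd t}{|m|^2}=O(\mu^2).$$
Thus $\ln A$ varies by $O(\mu^4)$, and by continuity these estimates hold on the whole passage, in both directions of time. Likewise, $\delta$ only changes by a factor $1+O(\mu^2)$. Since $|\sigma|\le|\delta||m|=O(\mu^7\sqrt A)$, the passage has length $O(\mu^7\sqrt A)$.

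When $\rho=\mu^{12}$, we have $|\sigma|\ge\frac12\mu^6|\delta|$ by \eqref{decay}, and this is much larger than $|\delta|^2$ because $A_0$ is small. By \eqref{eq:dipole}, $\dot\rho$ is then non-zero and has the sign of $\sigma$. Hence $\sigma(t^-)<0<\sigma(t^+)$, and $\sigma$ vanishes exactly once.

We mark with a star the values at $t_*$, and we set $\tau\triangleq\gamma(t-t_*)/A_*=2(t-t_*)/(\gamma A_*)$. From \eqref{id:sigma}, \eqref{eq:dipole} and \eqref{eq:pair}, we get
\begin{equation}\label{line}
\delta=\delta_*\big(1+O(\mu^2)\big),\qquad m=m_*(1+\mathrm i\tau)\big(1+O(\mu^2)\big),\qquad\varphi=\varphi_*+\tau+O(\mu^4|\tau|).
\end{equation}
So $\arg Z$ varies by $O(1)$ and $\varphi$ varies by $O(\mu^7/\sqrt{A_*})$. This gives the bound on $\theta$.

\step{Variation of $A$} By \eqref{id:sigma} and \eqref{sizes},
$$\frac{\delta_*}{m_*}=-\frac{\gamma A_*}{2|m_*|^2},\qquad|m_*|^2=\frac{2A_*}{\mu^2}\big(1+O(\mu^2)\big).$$
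In particular $z_*$ is a positive multiple of $m_*$, so that
$$e^{\mathrm i\varphi_*}\frac{\delta_*}{m_*^3}=-\frac{\gamma\mu^4}{8A_*}e^{\mathrm i\theta(t_*)}\big(1+O(\mu^2)\big).$$
Inserting \eqref{line} into \eqref{eq:pair}, we obtain
$$\frac{\dd\ln A}{\dd\tau}=-\mu^4\Im\frac{e^{\mathrm i(\theta(t_*)+\tau)}}{(1+\mathrm i\tau)^3}+O\Big(\frac{\mu^6}{(1+|\tau|)^2}\Big).$$
At the times $t^\pm$ we have $|m|\ge\frac12\mu^6$, hence $|\tau|\ge1/\mu$ because $A_0$ is small. Extending the integration to $\tau\in\R$ therefore costs $O(\mu^6)$, and Lemma~\ref{lem:integral} gives \eqref{melnikov}.
\end{proof}

\subsection{The excursion along the boundary}

In this subsection $\mu$ is fixed, and $o(1)$ denotes a quantity that tends to zero with $A^+$, uniformly with respect to the solution.

\begin{lem}\label{lem:outer}
Assume that a passage ends at time $t^+$ with $A^+<A_0/2$, and set $\ell_0\triangleq\mu\sqrt{A^+}$. Then the solution becomes central again, for the first time, after a time
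$$\Big(1+\frac\pi4-\mu^6+o(1)\Big)\ell_0.$$
In the meantime, $A=A^+(1+o(1))$, and $\theta$ increases by
$$\Big(1+\frac\pi4-\mu^6+o(1)\Big)\frac{\gamma\ell_0}{A^+}\cdot$$
At some moment, both $1-|z|$ and $1-|\zeta|$ are at most $2\ell_0$.
\end{lem}

\begin{proof}
We work on a time interval starting at $t^+$, of length at most $10\ell_0$, on which $\rho\ge\mu^{12}$. There, $k(W,Z)$ and $k(W,Y)$ are $O_\mu(A)$, while $k(Z,W)$ and $k(Y,W)$ equal $1+O_\mu(A)$. By \eqref{reduced} and \eqref{ell},
\begin{equation}\label{outer:pair}
\dot A=O_\mu(A),\qquad\dot\varphi=\frac\gamma A+O_\mu(1),\qquad A=A^+(1+o(1)),\qquad\ell=\ell_0(1+o(1)).
\end{equation}
Let $\beta$ be the continuous determination of $\arg(z/\zeta)$ which is small and positive at time $t^+$, where $\sigma>0$. We have $\Delta^2=\gamma^2A^2+4P\sin^2\beta$. By \eqref{ell}, both $1/\Delta$ and $1/\sqrt M$ are $O_\mu(1/\ell_0)$, whereas $A=O_\mu(\ell_0^2)$. Therefore $\beta$ stays in $(0,\pi)$, and
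\begin{equation}\label{outer:geom}
\Delta=2\rho\sin\beta\,(1+o(1)),\qquad\sqrt M=(1-\rho^2)(1+o(1)),\qquad P=\rho^2(1+o(1)).
\end{equation}
We also note that \eqref{def:ell} can be written as $\ell^2\sqrt P=\Delta^2M/(\Delta^2+M)$. We distinguish two regimes.

\step{Dipole regime, $\Delta\le2\ell_0$} Here $\beta$ is close to $0$ or to $\pi$. By \eqref{reduced} and \eqref{id:k},
\begin{equation}\label{regime:a}
\dot\rho=\frac{4P\sin(2\beta)\,M}{\Delta^2(\Delta^2+M)}+O_\mu(A)=\pm\frac{4\rho^2\ell_0^2}{\Delta^3}(1+o(1)),
\end{equation}
with the sign $+$ when $\beta$ is close to $0$. In particular $1/|\dot\rho|=O_\mu(\ell_0)$. If moreover $1-\rho\ge\sqrt{\ell_0}$, then $\Delta^2=\ell_0^2\rho(1+o(1))$, so that $|\dot\rho|=4\sqrt\rho\,(1+o(1))/\ell_0$.

\step{Wall regime, $\sqrt M\le2\ell_0$} Here $\rho=1-O(\ell_0)$ and $1-P^2=2\sqrt M(1+o(1))$. Since $(|Z|^2-|Y|^2)/\Delta^2=O_\mu(1)$, \eqref{id:k} gives
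$$\Re K_Z=\frac1{\sqrt M}-\frac{\sqrt M}{\Delta^2+M}+\frac{o(1)}{\ell_0},\qquad\Re K_Y=-\Re K_Z+\frac{o(1)}{\ell_0}\cdot$$
Hence, by \eqref{reduced},
\begin{equation}\label{regime:b}
\dot\beta=\frac{4\Delta^2}{\sqrt M(\Delta^2+M)}+\frac{o(1)}{\ell_0}=\frac{4\ell_0^2}{M^{3/2}}(1+o(1)).
\end{equation}
In particular $\dot\beta\ge1/(3\ell_0)$. If moreover $\sin\beta\ge\sqrt{\ell_0}$, then $M=\ell_0^2(1+o(1))$, so that $\dot\beta=4(1+o(1))/\ell_0$.

\step{Itinerary} By \eqref{def:ell}, $\Delta^{-2}+M^{-1}\ge\ell^{-2}$. Consequently,
\begin{equation}\label{switch}
\sqrt M\ge\tfrac43\ell_0\ \Longrightarrow\ \Delta<2\ell_0,\qquad\qquad\Delta\ge\tfrac43\ell_0\ \Longrightarrow\ \sqrt M<2\ell_0.
\end{equation}
The excursion has three legs.

First, as long as $1-\rho^2\ge\sqrt2\,\ell_0$, the relations \eqref{outer:geom} and \eqref{switch} keep the solution in the dipole regime, with $\beta$ close to $0$. Thus $\rho$ increases until $1-\rho^2=\sqrt2\,\ell_0$. At that time, \eqref{def:ell} gives $\Delta=(\sqrt2+o(1))\ell_0$. We call $\beta_1=O(\ell_0)$ the value of $\beta$ at that time.

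Second, as long as the solution is in the wall regime with $\beta\in[\beta_1,\pi-\beta_1]$, we have $\Delta\ge(\sqrt2-o(1))\ell_0$ by \eqref{outer:geom}. By \eqref{switch} the wall regime persists, and $\beta$ increases up to $\pi-\beta_1$. During this leg, $1-|z|$ and $1-|\zeta|$ are at most $2\ell_0$. At its end, $\Delta$ and $\sqrt M$ both equal $(\sqrt2+o(1))\ell_0$.

Third, the solution is back in the dipole regime, now with $\beta$ close to $\pi$. Hence $\rho$ decreases. By \eqref{outer:geom} and \eqref{switch}, this regime persists until $\rho=\mu^{12}$.

\step{Duration and phase} The portions of the first and third legs where $1-\rho<\sqrt{\ell_0}$, and those of the second leg where $\sin\beta<\sqrt{\ell_0}$, last $O_\mu(\ell_0^{3/2})$. By \eqref{regime:a} and \eqref{regime:b}, the total duration is therefore
$$\bigg(2\int_{\mu^{12}}^1\frac{\dd\rho}{4\sqrt\rho}+\frac\pi4+o(1)\bigg)\ell_0=\Big(1+\frac\pi4-\mu^6+o(1)\Big)\ell_0.$$
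This is less than $10\ell_0$, which justifies the restriction made at the beginning of the proof. Finally $K_Z=O_\mu(1/\ell_0)$, so $\arg Z$ varies by $O_\mu(1)$, which is negligible compared with $\ell_0/A^+$. The variation of $\theta=\varphi-\arg Z$ then follows from \eqref{outer:pair}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:return}}

We take $A_0$ so small that the quantities $o(1)$ in the statement of Lemma~\ref{lem:outer} are at most $\mu^6$. We apply Lemma~\ref{lem:inner} to the passage containing $t_*$, then Lemma~\ref{lem:outer}, and then Lemma~\ref{lem:inner} to the next passage. This gives the existence of $t_*'$, together with (a), (b) and (d).

The two half-passages contribute $O(\mu^7\sqrt{A^+})$ to the duration and $O(\mu^7/\sqrt{A^+})$ to the variation of $\theta$. Adding the contribution of the excursion gives (c). Lastly, alignments occur at zeros of $\sigma$ where $\rho<\mu^{12}$ and $\dot\sigma>0$, and there is none in $(t_*,t_*')$. By this transversality, $t_*'$ depends continuously on the configuration at time $t_*$.\qed

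\appendix
\section{Technical lemmas}

\begin{lem}
For $Z\ne Y$ in $\D$, and with the notation of Section~\ref{sec:example},
\begin{equation}\label{id:disc}
|1-Z\bar Y|^2=|Z-Y|^2+(1-|Z|^2)(1-|Y|^2)=\Delta^2+M,
\end{equation}
and
\begin{equation}\label{id:k}
\Im k(Z,Y)=-\frac{M\Im(Z\bar Y)}{\Delta^2(\Delta^2+M)},\qquad\Re k(Z,Y)=\frac{|Z|^2-|Y|^2}{2\Delta^2}+\frac{1-P^2}{2(\Delta^2+M)}\cdot
\end{equation}
\end{lem}

\begin{proof}
Expanding both sides gives \eqref{id:disc}. For \eqref{id:k}, we add the two identities
$$\frac Z{Z-Y}=\frac12+\frac{|Z|^2-|Y|^2-2\mathrm i\Im(Z\bar Y)}{2|Z-Y|^2},\qquad\frac{Z\bar Y}{1-Z\bar Y}=-\frac12+\frac{1-P^2+2\mathrm i\Im(Z\bar Y)}{2|1-Z\bar Y|^2}\cdot\qedhere$$
\end{proof}

\begin{lem}\label{lem:integral}
One has $\displaystyle\int_\R\frac{e^{\mathrm i\tau}}{(1+\mathrm i\tau)^3}\,\dd\tau=\frac\pi e$.
\end{lem}

\begin{proof}
The integrand equals $\mathrm ie^{\mathrm i\tau}(\tau-\mathrm i)^{-3}$. We close the contour in the upper half-plane. The only pole is $\tau=\mathrm i$, with residue $-\mathrm i/(2e)$.
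\end{proof}

\end{document}
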